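\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\title{The size of convex hulls in symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount
\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\maketitle

\begin{abstract}
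We prove two results on convex hulls in a symmetric space of non-compact type. The first is an approximate Carath\'eodory theorem: up to an error of $\varepsilon$ times the diameter, the convex hull of any bounded set is obtained in $N(\varepsilon)$ rounds of joining points by geodesics. The proof takes place in an $\R$--building.

The second determines the growth type of the volume of the thickened hull of $k\geq 3$ points, as a function of their diameter. The growth is polynomial if all irreducible factors have rank one. In all other cases it is intermediate: slower than every exponential and faster than every polynomial.
\end{abstract}

\section{Introduction}

In 1983, Michael Anderson constructed large families of convex sets in simply connected manifolds of pinched negative curvature (\cite{And:83}). Building on this, Brian Bowditch showed that the convex hull of finitely many points in such a manifold stays within bounded distance of a tree (\cite{Bow:94,Bow:95}, see also~\cite{Ben-Eld:12}). This settles the large scale shape of hulls in symmetric spaces of rank one. In irreducible spaces of higher rank the known results point the other way. Kleiner and Leeb (\cite{Kle-Lee:06}) and Quint (\cite{Qui:05}) proved that the closed convex hull of an orbit of a Zariski dense group is the entire space.

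The problem of describing the hull of even three points of a Riemannian manifold was stressed by Berger (\cite[Note 6.1.3.1]{Ber:03}), and generically the answer is complicated (\cite{Lyt-Pet:22}). For complete CAT(0)--spaces, Gromov asked whether finite sets have compact hulls (\cite[6.B$_1$(f)]{Gro:93}). Goodwin recently gave a counterexample (\cite{Goo:26}), which was simplified by Lytchak (\cite{Lyt:26}). In a symmetric space compactness is automatic, and what remains of the question is quantitative: how large can the hull of a few points of diameter $R$ be? We do not know of a printed source for the question in this form, nor of any upper bound in irreducible higher rank that improves on the exponential volume of a ball.

Our first result is that, after division by $R$, the process of joining points by geodesics converges to the hull at a rate which does not depend on the set. Hence the hull of a fixed number of points has subexponential volume, and exponentially many points are needed to span a ball of radius $\varepsilon R$. The statement is false in Goodwin's example, so non-positive curvature alone cannot explain it.

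Our second result is that one cannot do much better. As soon as there is an irreducible factor of rank at least two, the hull of three points can contain $\exp(R^c)$ points at mutual distance at least two. The two results together give the growth type of hulls in every symmetric space of non-compact type. They do not give the exact rate.

The method for the first result comes from Struyve's fixed point theorem for non-complete $\R$--buildings (\cite{Str:11}). He passes by an ultralimit to a complete building, and finds there an extremal point lying outside the convex subspace he is interested in. He then uses the spherical building of germs at a single point to obtain information on a set of positive size. We follow this scheme, with the points reachable in finitely many rounds as the convex subspace. Where he applies the center conjecture to the germs, we use the discreteness of their angles to get a local separation theorem (Lemma~\ref{support}). The return to the symmetric space uses Anderson's device of perturbing a convex function by one with bounded Hessian, and the classical exponential divergence of geodesics. For the second result we do arithmetic in the building at infinity, in the manner of von Staudt. Convex subsets of this building also drive~\cite{Kle-Lee:06}, and the bookkeeping, in which each join costs a cosine, is the one found in the cones of~\cite{Mon:16,Goo:26,Lyt:26}.

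\section{Preliminaries}

\subsection{Convex hulls in CAT(0)--spaces}

We use the following facts on a complete CAT(0)--space, see~\cite[II.2]{Bri-Hae:99}. The metric is convex, and so is the distance to a convex set. In particular balls and neighbourhoods of convex sets are convex. A point $p$ outside a closed convex set $D$ has a unique closest point $q\in D$, and $\angle_q(p,w)\geq\pi/2$ for all $w\in D\setminus\{q\}$.

For a non-empty set $S$ put $S^{(0)}=S$, and let $S^{(i+1)}$ be the union of the geodesics $[x,y]$ with $x,y\in S^{(i)}$. The \emph{hull} $\conv(S)$ is the smallest closed convex set containing $S$. It is the closure of the union of the $S^{(i)}$, and it has the same diameter as $S$.

\subsection{Symmetric spaces}

Throughout, $X=G/K$ is a symmetric space of non-compact type with base point $o$, where $G$ is the identity component of the isometry group. A general reference is~\cite{Hel:78}. Let $\mathfrak g=\fk\oplus\fp$ be the Cartan decomposition, $\fa\subset\fp$ a maximal abelian subspace, $\overline W$ the Weyl group, and $\fc\subset\fa$ a closed Weyl chamber. For $x,y\in X$, the \emph{vector distance} $\theta(x,y)$ is the unique $v\in\fc$ such that $(x,y)$ is in the $G$--orbit of $(o,\exp(v)o)$. Its length is $\dd(x,y)$. In the same way each tangent vector has a \emph{type} in $\fc$.

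The next lemma is standard.

\begin{lemma}\label{theta}
The map $\theta$ is $1$--Lipschitz in each variable. For $x\in X$ and $\lambda\in\fc$, the function $y\mapsto\<\theta(x,y),\lambda\>$ is convex.
\end{lemma}
\proof
By Kostant's convexity theorem (\cite{Kos:73}) one has $\<\Ad(k)\mu,\lambda\>\leq\<\mu,\lambda\>$ for $k\in K$ and $\lambda,\mu\in\fc$. So taking the type does not increase distances in a tangent space. Neither does the inverse of the exponential map. As $\theta(y,x)$ is the image of $\theta(x,y)$ under a fixed isometry of $\fc$, the first claim follows.

For the second we may assume $|\lambda|=1$. Let $b$ be a Busemann function whose gradient has type $\lambda$. Integrating the same inequality along $[x,y]$ gives $b(y)-b(x)\leq\<\theta(x,y),\lambda\>$. Equality holds for a suitable $b$ centered at the boundary of a maximal flat through $x$ and $y$. So our function is a supremum of convex functions.
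\qed

A point $k\exp(v)o$ is \emph{regular} if $v$ is in the interior of $\fc$. The other points form finitely many submanifolds of codimension at least two. A piecewise smooth path of regular points can be written as $k(s)\exp(v(s))o$, with $k$ and $v$ piecewise smooth. For any path of this form, regular or not, the square of the speed is
\begin{equation}\label{polar}
|v'(s)|^2+\sum_{\alpha>0}\sinh^2\alpha(v(s))\,|Z_\alpha(s)|^2 .
\end{equation}
Here $\alpha$ runs over the positive roots, and $Z_\alpha$ is the component of $k^{-1}k'$ in $\fk\cap(\mathfrak g_\alpha+\mathfrak g_{-\alpha})$, with a suitable fixed norm.

For $A\subset X$ we write $\vol_1(A)$ for the volume of the $1$--neighbourhood of $A$. The volume of a ball of radius $s$ lies between two exponentials $e^{h_0s}$ and $e^{h_1s}$ for large $s$, with $h_0,h_1>0$.

\begin{thm}[\cite{And:83}; \cite{Bow:95}, Prop. 2.5.4]\label{rankone}
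If $X$ has rank one, then for each $\delta$ there is a $\sigma$ with the following property. If $A^{(1)}$ lies in the $\delta$--neighbourhood of $A\subset X$, then $\conv(A)$ lies in the $\sigma$--neighbourhood of $A$.
\end{thm}

\subsection{Asymptotic cones and $\R$--buildings}

Fix a non-principal ultrafilter $\omega$ on $\N$. Limits over $n$ and the words `almost all $n$' refer to $\omega$. Given points $o_n\in X$ and numbers $R_n>0$, the ultralimit $\Lambda$ of the pointed spaces $(X,\dd/R_n,o_n)$ is a complete CAT(0)--space (\cite[II.3.10]{Bri-Hae:99}). Its geodesics are limits of geodesics. If $A_n\subset X$ are non-empty sets within distance $R_n$ of $o_n$, then $\lim A_n$ denotes the set of limits of points of the $A_n$. For $x=\lim x_n$ one has $\dd(x,\lim A_n)=\lim\dd(x_n,A_n)/R_n$.

\begin{thm}[\cite{Kle-Lee:97}, Thm. 5.2.1 and its proof]\label{cone}
If $\lim R_n=\infty$, then $\Lambda$ is a complete $\R$--building modelled on $(\fa,\overline W)$. Its vector distance is given by $\theta(\lim x_n,\lim y_n)=\lim\theta(x_n,y_n)/R_n$.
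\end{thm}

For the axioms of $\R$--buildings, and their comparison with those of~\cite{Kle-Lee:97}, we refer to~\cite{Par:00}. We need only two consequences. First, for $q,x\in\Lambda$ there is a \emph{sector} based at $q$ containing $x$. This is an isometric embedding $\phi:\fc\to\Lambda$ with $\phi(0)=q$, with $\theta(q,\phi(v))=v$ for all $v$, and with $x=\phi(\theta(q,x))$. Second, two germs of sectors lie in a common apartment (\cite[Prop. 1.16]{Par:00}), which gives the following.

\begin{lemma}\label{gap}
Let $\lambda\in\fc$ be a unit vector, and let $\delta(\lambda)>0$ be the smallest non-zero angle between $\lambda$ and its images under $\overline W$. Two geodesics of type $\lambda$ starting at a point of $\Lambda$ either share an initial segment of positive length, or make an angle of at least $\delta(\lambda)$.
\end{lemma}

\subsection{The two smallest spaces of higher rank}\label{small}

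Let $H$ be $\mathsf{SL}_3(\R)$ or $\mathsf{Sp}_4(\R)$, and let $Y$ be its symmetric space, with any invariant metric and with a base point again called $o$.

\begin{thm}[\cite{Mar:91}, Prop. I.1.6.2, and \cite{Mos:55}]\label{sub}
If $X$ has an irreducible factor of rank at least two, then it contains one of these two spaces $Y$ as a totally geodesic subspace.
\end{thm}

The Tits boundary $\Delta$ of $Y$ is the incidence graph of a generalized $m$--gon, with edges of length $\pi/m$. For $\mathsf{SL}_3(\R)$ we have $m=3$ and the polygon is the real projective plane. For $\mathsf{Sp}_4(\R)$ we have $m=4$. The points are then the one-dimensional subspaces of a symplectic $\R^4$, and the lines are the Lagrangian planes. Paths in $\Delta$ without backtracking and of length at most $\pi$ are geodesics. Any two points of $\Delta$ lie in the boundary of a maximal flat. The group $H$ is transitive on ordered pairs of vertices with given types and given distance.

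For $\xi\in\Delta$ and $t\geq0$, let $\xi[t]$ be the point at distance $t$ from $o$ on the ray towards $\xi$. We call a vertex \emph{derived} from two non-opposite vertices if it lies on the geodesic between them.

\section{Main results}

The first main result bounds the number of rounds needed to approximate a hull.

\begin{Theorem}\label{main}
Let $X$ be a symmetric space of non-compact type and let $\varepsilon>0$. There is an $N\in\N$ such that, for every non-empty bounded set $S\subset X$, each point of $\conv(S)$ is at distance at most $\varepsilon\diam(S)$ from $S^{(N)}$.
\end{Theorem}

\begin{cor}\label{volume}
For each $\varepsilon>0$ there is an $A$ such that every non-empty finite set $S\subset X$ satisfies
\[ \vol_1(\conv(S))\leq (2|S|)^{A}\,e^{\varepsilon\diam(S)} . \]
There is also a $c>0$ such that, for large $R$, a set of diameter at most $R$ whose hull contains a ball of radius $\varepsilon R$ has at least $e^{cR}$ points.
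\end{cor}

The second main result gives the growth type of
\[ v_k(R)=\sup\{\vol_1(\conv(S)) : S\subset X,\ |S|\leq k,\ \diam(S)\leq R\}. \]

\begin{Theorem}\label{main2}
Let $X$ be a symmetric space of non-compact type and rank $r$, and let $k\geq3$.
\begin{itemize}
\item[(i)] If all irreducible factors of $X$ have rank one, then $v_k(R)\leq(CkR)^r$ for all $R\geq1$, where $C$ depends only on $X$.
\item[(ii)] Otherwise there is a $c>0$ such that $\exp(R^c)\leq v_k(R)\leq\exp(o(R))$ as $R\to\infty$.
\end{itemize}
\end{Theorem}

\section{Useful lemmas}

The first lemma is a local substitute for the Hahn--Banach theorem in an $\R$--building. The separating function involves only two points of the building, and not the convex set.

\begin{lemma}\label{support}
Let $\Lambda$ be as in Theorem~\ref{cone}, $D\subset\Lambda$ a non-empty closed convex set, and $p\notin D$. Let $q$ be the point of $D$ closest to $p$, and write $\theta(q,p)=r\lambda$ with $|\lambda|=1$. Then
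\[ \dd(x,D)\geq\<\theta(q,x),\lambda\> \]
for all $x\in\Lambda$ with $\dd(x,p)<r\sin(\delta(\lambda)/2)$.
\end{lemma}
\proof
Let $\phi$ be a sector based at $q$ containing $x$, and put $y=\phi(r\lambda)$. Then $\dd(x,y)=|\theta(q,x)-\theta(q,p)|\leq\dd(x,p)$, so $\dd(p,y)<2r\sin(\delta(\lambda)/2)$. The geodesics $[q,p]$ and $[q,y]$ both have length $r$ and type $\lambda$. By comparison their angle at $q$ is less than $\delta(\lambda)$. By Lemma~\ref{gap} they share an initial segment.

It follows that the ray $t\mapsto\phi(t\lambda)$ makes an angle of at least $\pi/2$ with every geodesic from $q$ into $D$. Hence $\dd(\phi(t\lambda),D)=t$ for all $t\geq 0$, and
\[ \dd(x,D)\geq t-\dd(x,\phi(t\lambda))=t-|\theta(q,x)-t\lambda| . \]
The right hand side tends to $\<\theta(q,x),\lambda\>$ as $t\to\infty$.
\qed

The next two lemmas concern $X$ itself. The first says that inside a hull one can always climb at a definite rate.

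\begin{lemma}\label{climb}
There is a $\kappa>0$, depending only on $X$, with the following property. Let $S\subset X$ be bounded, and let $f=g+\mu\,\dd(x_0,\cdot)^2$, where $g$ is continuous and convex, $x_0\in X$ and $\mu>0$. If $x\in\conv(S)$ and $\dd(x,S)>1$, then there is a $y\in\conv(S)$ with $\dd(x,y)=1$ and $f(y)\geq f(x)+\kappa\mu$.
\end{lemma}
\proof
Let $-b^2$ be a lower bound for the curvature, and let $B$ be the closed unit ball around $x$. The Hessian of $\dd(x_0,\cdot)^2$ is at least $2$, and on $B$ the Hessian of $\dd(x,\cdot)^2$ is at most $2b\coth b$. Put $\kappa=\tanh(b)/b$. Then $u=f-\kappa\mu\,\dd(x,\cdot)^2$ is convex on $B$.

Write $C=\conv(S)$. We need a point $y\in C\cap\partial B$ with $u(y)\geq u(x)$. Suppose there is none. By compactness there is a $t<u(x)$ with $u\leq t$ on $C\cap\partial B$. Let $U$ be the set of points of $C$ in the interior of $B$ at which $u>t$. The set $C\setminus U$ is closed, contains $S$, and does not contain $x$.

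It is also convex. Indeed, let $y,y'\in C\setminus U$ and suppose that $[y,y']$ meets $B$. Each endpoint of the segment $[y,y']\cap B$ either lies on $\partial B$, or is one of $y,y'$ and lies in the interior of $B$. In both cases $u\leq t$ at that endpoint. So $u\leq t$ on the whole segment, and $[y,y']$ misses $U$. This contradicts the minimality of $C$.
\qed

\begin{lemma}\label{diverge}
For each unit vector $\nu\in\fc$ there is an $M$ with the following property. Let $x_0\in X$, $t>0$ and $\tau,L\geq1$. Let $\gamma$ be a piecewise smooth path of length at most $L$ such that $|\theta(x_0,\gamma(s))-t\nu|\leq\tau$ for all $s$. Then the endpoints of $\gamma$ are at distance at most $M(\tau+\log L)$.
\end{lemma}
\proof
We may assume that $x_0=o$. After a small perturbation, at the cost of doubling $\tau$ and $L$, we may also assume that $\gamma$ consists of regular points. Write $\gamma(s)=k(s)\exp(v(s))o$. Let $m_1$ be the smallest non-zero value of a positive root on $\nu$, let $m_2$ be the largest norm of a root, and put $u=(m_2\tau+\log L)/m_1$.

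If $t\leq u$, then $\gamma$ stays within $u+\tau$ of $o$ and we are done. Otherwise consider the path $\hat\gamma(s)=k(s)\exp((t-u)\nu)o$. For a positive root $\alpha$ with $\alpha(\nu)>0$ we have
\[ \alpha(v(s))-\alpha((t-u)\nu)\geq um_1-m_2\tau=\log L , \]
and therefore $\sinh\alpha(v(s))\geq L\sinh\alpha((t-u)\nu)$. The last inequality also holds if $\alpha(\nu)=0$. By~\eqref{polar} the speed of $\hat\gamma$ is at most $1/L$ times that of $\gamma$, so $\hat\gamma$ has length at most $1$. Since $\dd(\gamma(s),\hat\gamma(s))=|v(s)-(t-u)\nu|\leq\tau+u$, the endpoints of $\gamma$ are at distance at most $2(\tau+u)+1$.
\qed

The remaining lemmas concern the spaces $Y$ of Section~\ref{small}.

\begin{lemma}\label{join}
Let $\xi,\eta\in\Delta$ be at distance $\varphi\leq\pi$, and in the boundary of a flat passing within distance $s$ of $o$. Let $C\subset Y$ be convex.
\begin{itemize}
\item[(i)] Suppose $\varphi<\pi$, and let $\zeta$ be on the geodesic from $\xi$ to $\eta$. If $\xi[t]$ and $\eta[t]$ are within $e$ of $C$, then $\zeta[t']$ is within $e+2s$ of $C$ for some $t'\geq t\cos(\varphi/2)$.
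\item[(ii)] Suppose $\varphi=\pi$. If $\xi[t_1]$ and $\eta[t_2]$ are within $e$ of $C$, then $o$ is within $e+2s$ of $C$.
\item[(iii)] For all $t$ one has $\dd(\xi[t],\eta[t])\geq2t\sin(\varphi/2)-2s$.
\end{itemize}
\end{lemma}
\proof
If $o$ lies in the flat, all three claims follow, with $s=0$, from Euclidean geometry and the convexity of $\dd(\cdot,C)$. In general move $o$ to the closest point of the flat. This moves each of the points $\xi[t]$, $\eta[t]$, $\zeta[t]$ by at most $s$.
\qed

\begin{lemma}\label{height}
Let $Z\subset\R^j$ be closed and semialgebraic. Let $z\mapsto(\xi_z,\eta_z)$ be a continuous semialgebraic map from $Z$ to pairs of vertices of $\Delta$, whose types and distance do not depend on $z$. Then there is a $K_0$ such that, for all $z$, the vertices $\xi_z$ and $\eta_z$ lie in the boundary of a flat passing within $K_0\log(2+|z|)$ of $o$.
\end{lemma}
\proof
Here vertices are viewed as points of Grassmannians. Fix a pair $(\xi,\eta)$ with the given types and distance in the boundary of a flat through $o$. Let $\psi(z)$ be the infimum of the matrix norms $\|g\|$ over all $g\in H$ mapping $(\xi,\eta)$ to $(\xi_z,\eta_z)$. The function $\psi$ is finite and semialgebraic. The orbit of $(\xi,\eta)$ is locally closed, so the orbit map is open onto it and $\psi$ is bounded on compact sets. Thus $\rho\mapsto\sup\{\psi(z):|z|\leq\rho\}$ is a finite semialgebraic function, and it is bounded by a polynomial (\cite[Prop. 2.6.1]{BCR:98}). The image of our flat under $g$ contains $go$, and $\dd(o,go)=O(1+\log\|g\|)$.
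\qed

A \emph{construction} is a finite sequence of vertices of $\Delta$, depending continuously and semialgebraically on real parameters. Each term is either one of a list of given vertices, or is derived from two earlier terms whose types and distance do not depend on the parameters.

\begin{lemma}\label{arith}
There are a cycle $\Gamma$ in $\Delta$ with $2m+2$ edges, and a continuous semialgebraic injection $a\mapsto E(a)$ of $\R$ into the set of points on one line, with the following properties.
\begin{itemize}
\item[(i)] There are constructions of $E(0),E(1),E(2),E(3)$ from the vertices of $\Gamma$.
\item[(ii)] There is a construction, with parameters $(a,k,b)\in\R^3$, of $E(4ak+b)$ from $E(a),E(k),E(b)$ and the vertices of $\Gamma$.
\end{itemize}
\end{lemma}
\proof
\emph{The projective plane.} From two distinct points one derives their join, and from two distinct lines their meet. Use affine coordinates $(x,y)$ and put $E(a)=(0,a)$. Let $\Gamma$ be the quadrangle with sides $y=0$, $y=1$, $x=1$ and $x=0$, in this order. Its points are $(0,0)$, $(1,1)$ and the horizontal and vertical points at infinity. From these we derive the line at infinity, the line $y=x$ and the point $E(1)$.

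From $E(a)$ we derive in turn the line $y=a$, the point $(a,a)$ and the line $x=a$. From $E(k)$ we derive the line $y=k$, the point $(1,k)$, the line $y=kx$ and its point at infinity. Joining the latter to $E(b)$ gives the line $y=kx+b$, which meets $x=a$ in $(a,ak+b)$. The horizontal line through this point meets $x=0$ in $E(ak+b)$. No step degenerates, for any value of the parameters. Taking $a=k=1$ repeatedly gives $E(2),E(3),E(4)$, and two more applications give $E(4k)$ and $E(4ak+b)$.

\emph{The symplectic quadrangle.} Let $e_1,e_2,f_1,f_2$ be a symplectic basis, in which $e_i$ pairs to $1$ with $f_i$. We denote points by spanning vectors. From a point $P$ and a line $L$ not through $P$ one derives the point $P^\perp\cap L$ and the line joining it to $P$. We call this \emph{projecting} $P$ onto $L$.

Put $F=\<f_1,f_2\>$ and $E(a)=f_2-af_1$. For a symmetric $2\times2$ matrix $M$ let $L_M$ be the line spanned by the vectors $e_j+\sum_iM_{ij}f_i$. It is disjoint from $F$. The point of $L_M$ orthogonal to $E(a)$ is
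\[ P_M(a)=e_1+ae_2+(M_{11}+aM_{12})f_1+(M_{12}+aM_{22})f_2 . \]
We will use
\[ M_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad M_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}. \]

Let $\Gamma$ be the pentagon with consecutive points
\[ e_1,\quad e_2,\quad f_1,\quad f_2-f_1,\quad e_1+e_2+f_2 . \]
It contains $E(1)$, and its sides include $\<e_2,f_1\>$, $F$ and $L_{M_2}$. Projecting $e_1$ onto $F$ gives $E(0)$ and the line $\<e_1,f_2\>$. Projecting $e_1+e_2+f_2$ onto $\<e_2,f_1\>$ gives $e_2+f_1$. Projecting this point onto $\<e_1,f_2\>$ gives the line $L_{M_1}$.

Now let $E(y)$ and $E(a)$ be given, and let $M$ be $M_1$ or $M_2$. Put $c=M_{11}+2yM_{12}+y^2M_{22}$, so that $c=2y$ or $c=y^2$. Perform the following five projections.
\begin{itemize}
\item[1.] $E(y)$ onto $L_M$. This gives the line $\<E(y),P_M(y)\>$.
\item[2.] $e_2$ onto that line. This gives the point $e_1+ye_2+cf_1$ and the line $\<e_1+cf_1,e_2\>$.
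\item[3.] $E(a)$ onto $\<e_1+cf_1,e_2\>$. This gives the point $e_1+ae_2+cf_1$.
\item[4.] That point onto $L_{M_1}$. Its pairing with $P_{M_1}(a')=e_1+a'e_2+a'f_1+f_2$ is $a'+a-c$, so this gives $P_{M_1}(c-a)$.
\item[5.] $P_{M_1}(c-a)$ onto $F$. This gives $E(c-a)$.
\end{itemize}
In each step the point is off the line, for all $y$ and $a$. So the operations $(y,a)\mapsto2y-a$ and $(y,a)\mapsto y^2-a$ are given by constructions. The first produces $2$, $3$, $-a$, $2k$ and $a+2k$. The identity
\[ 4ak+b=(a+2k)^2-\bigl((2k)^2+(a^2-b)\bigr) \]
finishes the proof.
\qed

\section{Proof of the first main result}

Suppose that Main Result~\ref{main} fails for some $\varepsilon\in(0,1]$. Then for each $n$ there are a set $S_n$ of diameter $R_n>0$ and a point $z_n$ of $C_n=\conv(S_n)$ with $\dd(z_n,S_n^{(n)})>\varepsilon R_n$. After applying isometries we may assume that $o\in S_n$. Let $\Lambda$ be the ultralimit of the spaces $(X,\dd/R_n,o)$, and denote its base point by $o$ as well. Put
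\[ C=\lim C_n,\qquad D_i=\lim S_n^{(i)},\qquad z=\lim z_n , \]
and let $D$ be the closure of the increasing union of the $D_i$. A geodesic between two points of $D_i$ lies in $D_{i+1}$, so $D$ is convex. Also $o\in D\subset C$, the diameter of $C$ is at most $1$, and $z\in C$ satisfies $\dd(z,D)\geq\varepsilon$.

We first exclude bounded scales. If $0<\lim R_n<\infty$, then $\Lambda$ is $X$ with a rescaled metric. Each closed neighbourhood of $D$ of positive radius contains $S_n$ for almost all $n$, and by convexity it then contains $C_n$. So $z\in D$, which is false. If $\lim R_n=0$, then $\Lambda$ is a Euclidean space. There is a closed ball which contains the compact convex set $D$ in its interior and misses $z$. It is a limit of balls of $X$, almost all of which contain $S_n$ and hence $C_n$. This is again a contradiction. So $\lim R_n=\infty$, and $\Lambda$ is an $\R$--building by Theorem~\ref{cone}.

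The next step is to select an extremal point of $C$ outside $D$. Put $\eta=\varepsilon/2$ and
\[ \Phi(x)=\dd(x,D)+\eta\,\dd(o,x)^2 . \]
We claim that $\Phi$ attains its supremum $\Phi_0$ on $C$. Consider the functions
\[ \Phi_{i,n}(x)=\dd(x,S_n^{(i)})/R_n+\eta\,\dd(o,x)^2/R_n^2 \]
on $C_n$. They decrease with $i$, and for $x=\lim x_n$ one has $\Phi(x)=\inf_i\lim_n\Phi_{i,n}(x_n)$. So for each fixed $i\geq1$, the inequality $\max\Phi_{i,n}>\Phi_0-1/i$ holds for almost all $n$. Let $i(n)$ be the largest $i\leq n$ for which it holds, or $1$ if there is none. Then $\lim i(n)=\infty$. Let $p_n\in C_n$ maximize $\Phi_{i(n),n}$, and put $p=\lim p_n$. For fixed $i$ and almost all $n$ we have $\Phi_{i,n}(p_n)\geq\Phi_{i(n),n}(p_n)>\Phi_0-1/i(n)$. Hence $\Phi(p)=\Phi_0$, as claimed.

Since $\Phi(p)\geq\Phi(z)\geq\varepsilon$, the number $r=\dd(p,D)$ is at least $\varepsilon/2$. In particular $a=\theta(o,p)$ is non-zero. Let $q=\lim q_n$ be the point of $D$ closest to $p$, write $\theta(q,p)=r\lambda$, and fix $\rho$ with $0<\rho<r\sin(\delta(\lambda)/2)$. Define a function on $\Lambda$ by
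\[ f(x)=\<\theta(q,x),\lambda\>+\eta\<\theta(o,x),a\>+\frac\eta2\,\dd(o,x)^2 . \]
We have $\dd(o,x)^2=|\theta(o,x)-a|^2+2\<\theta(o,x),a\>-|a|^2$. Together with Lemma~\ref{support} this shows that, for $\dd(x,p)\leq\rho$,
\[ \Phi(x)\geq f(x)+\frac\eta2|\theta(o,x)-a|^2-\frac\eta2|a|^2 , \]
with equality for $x=p$. By the maximality of $\Phi(p)$ we obtain
\begin{equation}\label{decay}
f(x)+\frac\eta2|\theta(o,x)-a|^2\leq f(p)\qquad\text{for all }x\in C\text{ with }\dd(x,p)\leq\rho .
\end{equation}

The set $D$ no longer appears in~\eqref{decay}, so we can return to $X$. The function $f$ is the limit of the functions $f_n/R_n$, where
\[ f_n(x)=\<\theta(q_n,x),\lambda\>+\eta\<\theta(o,x),a\>+\frac{\eta}{2R_n}\,\dd(o,x)^2 . \]
By Lemma~\ref{theta} the first two terms are convex, and $f_n$ is $2$--Lipschitz on $C_n$. As $\dd(p,D_0)\geq r>\rho$, we have $\dd(p_n,S_n)>\rho R_n+1$ for almost all $n$.

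For such $n$, start at $p_n$ and apply Lemma~\ref{climb} repeatedly, for as long as the current point is within $\rho R_n$ of $p_n$. Each step has length $1$, stays in $C_n$, and raises $f_n$ by at least $\kappa\eta/(2R_n)$. The function $f_n$ varies by at most $2R_n$ on $C_n$. So the process stops after $L_n\leq4R_n^2/(\kappa\eta)$ steps, at a point whose distance from $p_n$ lies in $(\rho R_n,\rho R_n+1]$.

Let $\tau_n$ be the largest value of $|\theta(o,x)-R_na|$ over the points $x$ visited, and let it be attained at $x_n$. The point $x=\lim x_n$ lies in $C$ and satisfies $\dd(x,p)\leq\rho$ and $f(x)\geq f(p)$. By~\eqref{decay} we get $\theta(o,x)=a$, which means that $\lim\tau_n/R_n=0$. Now apply Lemma~\ref{diverge} to the broken geodesic through the points visited, with $\nu=a/|a|$ and $t=R_n|a|$. The constant $M$ does not depend on $n$, and we find
\[ \rho R_n<M(\tau_n+1+\log L_n) . \]
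Dividing by $R_n$ and taking the limit gives $\rho\leq0$. This contradiction proves Main Result~\ref{main}.

It remains to deduce Corollary~\ref{volume}. Choose constants such that a ball of any radius $s$ has volume at most $C_1e^{h_1s}$. Let $N\geq1$ be given by Main Result~\ref{main} for $\varepsilon_1=\varepsilon/(2h_1)$, and put $j=\lceil N/\varepsilon_1\rceil$. Let $S$ be finite of diameter $R$. Put $T_0=S$, and let $T_{i+1}$ consist of the points which divide the geodesics between points of $T_i$ into $j$ equal parts, endpoints included. By the convexity of the metric, $S^{(i)}$ lies within $iR/j$ of $T_i$. Moreover $|T_{i+1}|\leq(j+1)|T_i|^2$, so
\begin{equation}\label{net}
|T_N|\leq\bigl((j+1)|S|\bigr)^{2^N}.
\end{equation}
The $1$--neighbourhood of $\conv(S)$ is covered by the balls of radius $2\varepsilon_1R+1$ around the points of $T_N$. This gives the first claim. For the second, apply the first with $h_0\varepsilon/2$ in place of $\varepsilon$, and compare with the lower bound $e^{h_0\varepsilon R}$ for the volume of the ball.

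\section{Proof of the second main result}

First assume that $X=X_1\times\dots\times X_r$ with all factors of rank one. The hull of $S$ lies in the product of the hulls of its projections. In a factor $X_i$, let $A$ be the union of the geodesics from one point of the projection of $S$ to the others. Triangles in $X_i$ are uniformly thin, so Theorem~\ref{rankone} applies to $A$ with constants depending only on $X_i$. As $A$ has length at most $kR$, the $1$--neighbourhood of its hull has volume at most $CkR$ for $R\geq1$. Taking the product proves (i).

The upper bound in (ii) follows from Corollary~\ref{volume}. For the lower bound it suffices, by Theorem~\ref{sub}, to find three points in $Y$ of diameter at most $R$ whose hull contains many points at mutual distance at least $2$. The constants below do not depend on $R$.

Let $\Gamma$ and $E$ be as in Lemma~\ref{arith}. The cycle $\Gamma$ has length $2\pi(m+1)/m\leq8\pi/3$. Choose points $\xi_1,\xi_2,\xi_3$ dividing it into three arcs of equal length. These arcs have length at most $8\pi/9$, so they are geodesics. Put
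\[ S=\{\xi_1[R/2],\xi_2[R/2],\xi_3[R/2]\}\quad\text{and}\quad C=\conv(S) . \]
We say that $\xi\in\Delta$ is \emph{$(t,e)$--reached} if $\dd(\xi[t'],C)\leq e$ for all $t'\in[0,t]$.

By Lemma~\ref{join}(i), for each vertex $\zeta$ of $\Gamma$ there is a $t'\geq\frac R2\cos(4\pi/9)\geq R/12$ such that $\zeta[t']$ is at bounded distance from $C$. The cycle contains opposite vertices, so by Lemma~\ref{join}(ii) the point $o$ is at bounded distance from $C$ as well. By the convexity of $\dd(\cdot,C)$, all vertices of $\Gamma$ are $(R/12,e)$--reached for a constant $e$.

Non-opposite vertices are at distance at most $3\pi/4$, and $\cos(3\pi/8)>1/3$. So Lemma~\ref{join}(i) gives the following rule. If two non-opposite vertices are $(t,e)$--reached and lie in the boundary of a flat within $s$ of $o$, then each vertex derived from them is $(t/3,e+2s)$--reached.

Apply this rule along the constructions of Lemma~\ref{arith}. Part (i) gives constants $c_0,e_0>0$ such that $E(0),\dots,E(3)$ and the vertices of $\Gamma$ are $(c_0R,e_0)$--reached. Let $\ell$ be the length of the construction in part (ii). By Lemma~\ref{height} there is a $K_1$ for which the following holds whenever $B\geq4$, $t\leq c_0R$ and $e\geq e_0$.
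\begin{quote}
If $a,k,b\in[0,B]$ and $E(a),E(k),E(b)$ are $(t,e)$--reached, then $E(4ak+b)$ is $(3^{-\ell}t,\ e+K_1\log B)$--reached.
\end{quote}

Put $B_i=4^{2^i}$, so that $B_0=4$ and $B_{i+1}=B_i^2$. Every integer in $[0,B_{i+1})$ can be written as $4ak+b$, where $k=B_i/4$ and $a,b$ are integers in $[0,B_i)$. By induction on $i$, the vertex $E(a)$ is $(t_i,K_22^i)$--reached for every integer $a\in[0,B_i)$. Here $t_i=3^{-\ell i}c_0R$, and $K_2$ is a constant.

Let $a,a'$ be two distinct integers in this range. The vertices $E(a)$ and $E(a')$ are at distance $2\pi/m\geq\pi/2$. Apply Lemma~\ref{height} on the set $\{(a,a'):|a-a'|\geq1\}$, followed by Lemma~\ref{join}(iii). This gives a constant $K_3$ with
\[ \dd(E(a)[t_i],E(a')[t_i])\geq t_i-K_32^i . \]
For each $a$ take the point of $C$ closest to $E(a)[t_i]$. These $B_i$ points are at mutual distance at least $2$, provided that $t_i\geq(2K_2+K_3+2)2^i$.

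For large $R$, the largest $i$ satisfying this condition has $2^i\geq c_1R^\beta$, where $c_1>0$ is a constant and $\beta=\log2/\log(2\cdot3^\ell)$. The open unit balls of $X$ around our points are disjoint. So $\vol_1(C)$ is at least $4^{c_1R^\beta}$ times the volume of a unit ball, which exceeds $\exp(R^{\beta/2})$ for large $R$. Main Result~\ref{main2} follows.

\begin{rem}\em
In case (ii) the error in Main Result~\ref{main} cannot be made bounded, nor even $R^{c/2}$, for any fixed $N$. Indeed, \eqref{net} with $j=\lceil NR\rceil$ shows that, for three-point sets $S$, the set $S^{(N)}$ is covered by polynomially many unit balls. Its $(R^{c/2}+1)$--neighbourhood therefore has volume $\exp(O(R^{c/2}))$.
\end{rem}

\begin{rem}\em
The proof of Main Result~\ref{main} gives no explicit bound on $N$. We do not know whether $v_k(R)\leq\exp(R^{c'})$ holds for some $c'<1$.
\end{rem}

\end{document}
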